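\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exem}[theo]{Example}

\newcommand{\X}{\mathbf{x}}
\newcommand{\PP}{\mathbf{p}}
\newcommand{\M}{\mathbf{m}}
\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\bPiw}{(\mathbf{\Pi},\wedge)}
\newcommand{\bPiv}{(\mathbf{\Pi},\vee)}
\newcommand{\NCSym}{\mathsf{NCSym}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title[Traces, partition lattices and $\NCSym$]{Traces, partition lattices and symmetric functions in noncommutative variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bergeron, Hohlweg, Rosas and Zabrocki that the Grothendieck bialgebra of the partition lattice algebras is the graded dual of the bialgebra of symmetric functions in noncommutative variables. The duality pairs a module with a power sum by taking a trace. The proof needs no M\"obius function and no primitive idempotents, and it covers the meet and join algebras at once. The two rules satisfied by the basis attached to the simple modules take one line each.
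\end{abstract}

\maketitle

\section*{Introduction}

Many bialgebras of algebraic combinatorics arise as Grothendieck groups of towers of algebras. The model is the ring of symmetric functions. There the Frobenius characteristic sends an $S_n$-module $V$ to the function whose scalar product with the power sum $p_\lambda$ is the trace on $V$ of a permutation of cycle type $\lambda$ \cite[I.7]{Mac}. One can check that this map respects the operations before knowing anything about Schur functions.

The algebra $\NCSym$ of symmetric functions in noncommutative variables goes back to Wolf \cite{W}, and its power sums were studied by Rosas and Sagan \cite{RS}. Bergeron, Hohlweg, Rosas and Zabrocki \cite{BHRZ} proved that $\NCSym$, with its internal comultiplication, is dual to the Grothendieck bialgebra of the partition lattice algebras $(\kk\Pi_n,\wedge)$. The simple modules correspond to a basis $\{\X_A\}$ with remarkably simple structure constants. They obtained a parallel result for $(\kk\Pi_n,\vee)$ and the monomial basis.

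The proof in \cite{BHRZ} computes the two sides separately and compares them. The $\X_A$ are defined through the M\"obius function of $\Pi_n$, and their comultiplication is extracted from a fourfold sum using Weisner's theorem and a case distinction. The modules are built from primitive idempotents, and their tensor products, restrictions and inductions are worked out for each of the two lattice operations. Among later works, Aliniaeifard and van Willigenburg \cite{AvW} obtain the product rule in the Hopf monoid of set partitions by the same M\"obius computation, and go on to find the external comultiplication of $\X_A$. Lehner, Novelli and Thibon \cite{LNT} treat the dual of $\NCSym_n$ as the M\"obius algebra of $\Pi_n$, with the idempotents of Solomon \cite{Sol}.

Here we proceed as for the symmetric groups, and pair a module $V$ with a power sum $\PP_C$ by
$$\langle V,\PP_C\rangle=\tr(C,V).$$
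The power sums are multiplicative and group-like, so the duality theorem reduces to two evident properties of the trace. It is proved before the $\X_A$ are even defined. No structure constants are compared, the bialgebra axioms for modules need no verification, and the second lattice operation needs no second proof.

The theorems below are those of \cite{BHRZ}, and our contribution is the route to them. The rules for the power sums are \cite[Lemma~4.1]{BHRZ}, and we reprove them directly on words. It is observed at the end of \cite{BHRZ}, as a consequence, that the character table is the transition matrix between the $\PP$ and $\X$ bases; we make this the starting point. Characters of monoids are classical \cite{Ste}. Grouping pairs of lattice elements by their join, as we do in Section~\ref{sec:frob}, is the device behind Solomon's theorem on M\"obius algebras \cite{Sol,Gr}. No result from these works is assumed.

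There are four sections. Section~\ref{sec:basis} describes $\NCSym$ and states the theorem on the basis $\X$. Section~\ref{sec:meet} proves the duality for the meet algebras, and Section~\ref{sec:join} reads it off for the join algebras. Section~\ref{sec:frob} constructs the $\X_A$ and proves the theorem of Section~\ref{sec:basis}. Throughout, $\kk$ is an arbitrary field and all modules are finite dimensional.

\section{$\NCSym$ and the basis $\{\X_A\}$}\label{sec:basis}

Let $\Pi_n$ be the lattice of set partitions of $[n]=\{1,\dots,n\}$, where $A\le B$ means that $A$ refines $B$. Its least and greatest elements are $\zero_n$ and $\one_n$. For $A\in\Pi_n$ and $B\in\Pi_m$, the partition $A|B\in\Pi_{n+m}$ consists of the blocks of $A$ and the blocks of $B$ shifted by $n$. A partition refines $\one_n|\one_m$ exactly when no block meets both $[n]$ and its complement. Hence
\begin{equation}\label{eq:ideal}
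(A,B)\mapsto A|B \ \text{ is a lattice isomorphism }\ \Pi_n\times\Pi_m\to\{E: E\le \one_n|\one_m\}.
\end{equation}

Fix a countably infinite alphabet $X$. The \emph{type} of a word $w$ of length $n$ is the partition $\nabla(w)\in\Pi_n$ in which $i$ and $j$ share a block if and only if $w_i=w_j$. Let $\M_A$ be the formal sum of the words of type $A$. The $\M_A$ with $A\in\Pi_n$ form a basis of $\NCSym_n$, and $\NCSym=\bigoplus_{n\ge0}\NCSym_n$ is multiplied by concatenating words.

The \emph{internal comultiplication} $\Delta^\odot$ replaces $X$ by the alphabet $X\times X$ and reads a word of pairs as a pair of words $u\otimes v$. Such a word has type $\nabla(u)\wedge\nabla(v)$, so that, as in \cite{BHRZ},
$$\Delta^\odot(\M_A)=\sum_{B\wedge C=A}\M_B\otimes\M_C .$$

The \emph{power sum} $\PP_C$ is the sum of the words that are constant on each block of $C$. In other terms,
\begin{equation}\label{eq:p}
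\PP_C=\sum_{A\ge C}\M_A .
\end{equation}

\begin{exem}
Writing $13.2$ for $\{\{1,3\},\{2\}\}$, we have $\PP_{13.2}=\sum_{a,b\in X}aba=\M_{13.2}+\M_{123}$.
\end{exem}

\begin{lemm}\label{lem:p}
The power sums form a basis of $\NCSym$, and
$$\PP_C\,\PP_D=\PP_{C|D},\qquad \Delta^\odot(\PP_C)=\PP_C\otimes\PP_C .$$
\end{lemm}

\begin{proof}
The system \eqref{eq:p} is unitriangular. A word is constant on the blocks of $C|D$ if and only if its prefix is constant on those of $C$ and the remaining suffix on those of $D$. A word of pairs is constant on a block if and only if both of its coordinates are.
\end{proof}

Thus $\NCSym$ is the bialgebra of the monoid $(\bigsqcup_n\Pi_n,\,|\,)$, with counit $\PP_C\mapsto1$. Its graded dual $\NCSym^*=\bigoplus_n\NCSym_n^*$ carries the transposed operations. Following \cite{BHRZ} we call the dual a bialgebra too, although it has only a unit in each degree and no global one.

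The first theorem is \cite[Theorem~1.3]{BHRZ}.

\begin{theo}\label{th:x}
The algebra $\NCSym$ has a basis $\{\X_A\}$, indexed by set partitions, which satisfies
$$\textup{(i)}\quad \X_A\X_B=\X_{A|B},\qquad\quad
\textup{(ii)}\quad \Delta^\odot(\X_C)=\sum_{A\vee B=C}\X_A\otimes\X_B .$$
\end{theo}

The modules will tell us which basis to take, so we give the proof in Section~\ref{sec:frob}. It uses only \eqref{eq:ideal} and Lemma~\ref{lem:p}, and can be read at once.

\section{The Grothendieck bialgebra of the semi-tower $\bPiw$}\label{sec:meet}

For a finite lattice $L$, let $(\kk L,\wedge)$ be the algebra with basis $L$ and product $\wedge$. Its unit is the greatest element. For $A\in L$, let $V_A$ be the line on which $C\in L$ acts by $1$ if $A\le C$ and by $0$ otherwise. This is a module, because $A\le C\wedge D$ means that $A\le C$ and $A\le D$. It determines $A$ as the least element acting by $1$.

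\begin{lemm}\label{lem:simple}
Every $(\kk L,\wedge)$-module is a direct sum of modules $V_A$.
\end{lemm}

\begin{proof}
The elements of $L$ act as commuting idempotents, so they are simultaneously diagonalizable with eigenvalues $0$ and $1$. On a common eigenline, let $A$ be the meet of all the elements acting by $1$. Then $A$ acts by $1$, and so does every $C\ge A$, since $A=A\wedge C$. The line is therefore $V_A$.
\end{proof}

So the Grothendieck group $G_0(\kk\Pi_n,\wedge)$, taken with coefficients in $\kk$, has basis $\{V_A:A\in\Pi_n\}$. All modules are projective, so it coincides with $K_0$. We put $G_0\bPiw=\bigoplus_nG_0(\kk\Pi_n,\wedge)$. By the lemma for $L=\Pi_n\times\Pi_m$, the modules over $\kk\Pi_n\otimes\kk\Pi_m$ are direct sums of the $V_A\otimes V_B$, and we regard their classes as elements of $G_0\bPiw\otimes G_0\bPiw$.

We recall the operations of \cite{BHRZ}. For $\kk\Pi_n$-modules $V$ and $W$, the product $V\odot W$ is $V\otimes W$ with each $C\in\Pi_n$ acting diagonally. Products of classes of different degrees are zero. By \eqref{eq:ideal}, the map $C\otimes D\mapsto C|D$ from $\kk\Pi_n\otimes\kk\Pi_m$ to $\kk\Pi_{n+m}$ is multiplicative. It sends the unit to the idempotent $e=\one_n|\one_m$, which need not be the unit, whence the name \emph{semi-tower}. The restriction of a $\kk\Pi_{n+m}$-module $V$ is
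$$\Res_{n,m}V=eV,\qquad\text{with $C\otimes D$ acting as $C|D$.}$$
For $V$ of degree $d$ we set $\Delta(V)=\sum_{n+m=d}\Res_{n,m}V$.

Since the trace is additive, we can define a bilinear pairing of $G_0\bPiw$ with $\NCSym$ by
\begin{equation}\label{eq:pair}
\langle V,\PP_C\rangle=\tr(C,V)
\end{equation}
when the degrees agree, and by zero otherwise.

\begin{theo}\label{th:dual}
The pairing \eqref{eq:pair} identifies $(G_0\bPiw,\odot,\Delta)$ with the bialgebra $\NCSym^*$.
\end{theo}

\begin{proof}
The matrix $\langle V_A,\PP_C\rangle$ is unitriangular, so the pairing is perfect in each degree. By Lemma~\ref{lem:p},
\begin{align*}
\langle V\odot W,\PP_C\rangle&=\tr(C,V)\tr(C,W)=\langle V\otimes W,\Delta^\odot(\PP_C)\rangle,\\
\langle \Delta(V),\PP_C\otimes\PP_D\rangle&=\tr(C|D,\,eV)=\tr(C|D,\,V)=\langle V,\PP_C\PP_D\rangle ,
\end{align*}
where the two traces in the second line agree because $C|D$ maps $V$ into $eV$. Units and counits, being determined by the operations, correspond as well.
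\end{proof}

The theorem is also stated in \cite{BHRZ} in a transposed form. There $G_0\bPiw$ is given the comultiplication $\Delta^\odot$ transposed to $\odot$ in the basis $\{V_A\}$, and the multiplication by induction,
$$\Ind_{n,m}M=\kk\Pi_{n+m}\otimes_{\kk\Pi_n\otimes\kk\Pi_m}M .$$
Let $\{F(V_A)\}$ be the basis of $\NCSym$ dual to $\{V_A\}$ under \eqref{eq:pair}. Equivalently,
\begin{equation}\label{eq:frob}
\PP_C=\sum_{A}\tr(C,V_A)\,F(V_A).
\end{equation}
The linear map $F$ so defined is the \emph{Frobenius characteristic}.

\begin{theo}\label{th:frob}
The map $F\colon (G_0\bPiw,\Ind,\Delta^\odot)\to\NCSym$ is an isomorphism of bialgebras.
\end{theo}

\begin{proof}
Frobenius reciprocity holds in its usual form,
$$\Hom(\Ind_{n,m}M,V)\cong\Hom(M,\Res_{n,m}V).$$
Indeed, a map $f$ on the left gives $v\mapsto f(1\otimes v)$, which takes values in $eV$ because $1\otimes v=e\otimes v$, and a map $g$ on the right gives back $s\otimes v\mapsto s\,g(v)$. By Lemma~\ref{lem:simple}, for simple $M$ and $V$ the dimensions of these spaces are multiplicities. So induction is the transpose of $\Delta$ in the basis $\{V_A\}$, and the assertion is the transpose of Theorem~\ref{th:dual}.
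\end{proof}

\section{The Grothendieck bialgebra of the tower $\bPiv$}\label{sec:join}

Section~\ref{sec:meet} used three facts: each $\Pi_n$ is a finite lattice, the operation $|$ respects meets, and Lemma~\ref{lem:p} holds. The first two survive when the order is reversed, by \eqref{eq:ideal}, and the third does not mention the order. So that section applies verbatim to the algebras $(\kk\Pi_n,\vee)$.

The simple modules are now the lines $W_A$ on which $C$ acts by $1$ if $C\le A$ and by $0$ otherwise. The idempotent $e=\zero_n|\zero_m$ is the unit, so we have a true tower, with ordinary restriction. We recover \cite[Theorem~3.5]{BHRZ}.

\begin{theo}
The trace pairing identifies $(G_0\bPiv,\odot,\Delta)$ with $\NCSym^*$, and $W_A\mapsto\M_A$ is an isomorphism of bialgebras from $(G_0\bPiv,\Ind,\Delta^\odot)$ to $\NCSym$.
\end{theo}

\begin{proof}
Only the equality $F(W_A)=\M_A$ remains to be seen. Equation \eqref{eq:frob} now reads $\PP_C=\sum_{A\ge C}F(W_A)$, which is the unitriangular system \eqref{eq:p}.
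\end{proof}

\section{The basis $\X_A$ and the Frobenius characteristic}\label{sec:frob}

Define a basis $\{\X_A\}$ of $\NCSym$ by the unitriangular system
\begin{equation}\label{eq:x}
\PP_C=\sum_{A\le C}\X_A .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:x}]
By Lemma~\ref{lem:p} and \eqref{eq:ideal},
\begin{gather*}
\sum_{A\le C,\ B\le D}\X_A\X_B\;=\;\PP_C\PP_D\;=\;\PP_{C|D}\;=\sum_{A\le C,\ B\le D}\X_{A|B},\\[4pt]
\sum_{C\le D}\Delta^\odot(\X_C)\;=\;\PP_D\otimes\PP_D\;=\sum_{A,B\le D}\X_A\otimes\X_B\;=\sum_{C\le D}\ \sum_{A\vee B=C}\X_A\otimes\X_B .
\end{gather*}
By induction on $(C,D)\in\Pi_n\times\Pi_m$ in the first line, and on $D\in\Pi_n$ in the second, all terms below the top one agree on the two sides. Hence the top terms agree too, and these equalities are (i) and (ii).
\end{proof}

For the meet algebras, \eqref{eq:frob} is exactly the system \eqref{eq:x}, so
$$F(V_A)=\X_A .$$
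With this, Theorem~\ref{th:frob} is \cite[Theorem~2.6]{BHRZ}. The rules for simple modules, which were the input to the original proof, are now (i), (ii) and their transposes. In particular, in $G_0\bPiw$,
$$\Ind_{n,m}(V_A\otimes V_B)=V_{A|B},\qquad V_A\odot V_B=V_{A\vee B},\qquad
\Delta(V_C)=\sum_{C=A|B}V_A\otimes V_B .$$

\begin{rema}
Inverting \eqref{eq:x} gives $\X_A=\sum_{B\le A}\mu(B,A)\,\PP_B$, where $\mu$ is the M\"obius function of $\Pi_n$. Our basis is therefore the integral basis of \cite{BHRZ}. This formula played no part in the proofs.
\end{rema}

\begin{rema}
Two bases satisfying (i) and (ii) have the same structure constants, so they differ by a bialgebra automorphism. By Lemma~\ref{lem:p} the power sums are the only group-like elements of $\NCSym$, and any automorphism permutes them. Thus \eqref{eq:x} is the only solution of (i) and (ii), up to relabelling the power sums by an automorphism of the monoid $(\bigsqcup_n\Pi_n,\,|\,)$.
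\end{rema}

\end{document}
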